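# Three-player drafts are PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players with additive valuations take turns picking items. For two players, optimal play has been efficiently computable since 1971. Its complexity for any fixed larger number of players has remained open. We prove that the problem is PSPACE-complete for three players picking in round-robin order, and hence for every fixed $k\ge3$. When the picking order is part of the input, we prove that even approximating a player's equilibrium utility within a factor $m^{1-\varepsilon}$ is PSPACE-hard, for three players, $m$ items and polynomially bounded values.

## 1. Introduction

A *draft* consists of $m$ items, $k$ players with commonly known additive valuations, and a picking sequence of length $m$. At each turn the designated player takes one remaining item. The draft is *round-robin* if the sequence is $1,\dots,k,1,\dots,k,\dots$. Optimal play means a pure subgame-perfect equilibrium (SPE).

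### Previous results

- Kohler and Chandrasekaran [KC] gave an efficient algorithm for two players. Brams and Straffin [BS] observed that nothing comparable was known for three or more.
- Levine, Sheffield and Stange [LSS] extended the two-player algorithm to any number of altruistic or myopic players. They left open whether an equilibrium can be computed efficiently when $k\ge3$ players each maximize their own total value.
- Kalinowski, Narodytska, Walsh and Xia [KNWX] proved PSPACE-hardness when the number of players grows with the input. The case of a fixed number is posed as an open problem in [W1, Challenge 5] and [W2].
- Goldberg, Hollender and Tyrovolas [GHT] obtained the strongest results for a fixed number of players, using non-additive valuations. They proved PSPACE-hardness for two submodular players and NP-hardness for eleven OXS players. They left the additive case open.

To our knowledge, not even NP-hardness was known for any fixed number of additive players, under any picking sequence.

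### New results

**Theorem 1.** *Fix $k\ge3$. Given a $k$-player round-robin draft with positive integer values written in binary, and an item $e$, it is PSPACE-hard to distinguish the following cases:*

1. *In every SPE, player 1 takes $e$ with the first pick.*
2. *In no SPE does player 1 receive $e$.*

*This holds even if no player is indifferent between two distinct bundles. Deciding whether player 1 receives $e$ in some SPE, or in every SPE, is PSPACE-complete.*

So it is PSPACE-hard to compute even the first move of an equilibrium, whichever equilibrium is chosen. Unless P = PSPACE, two is the largest number of players for which the problem is tractable.

**Theorem 2.** *Fix $\varepsilon>0$. For three-player drafts with a given picking sequence and nonnegative integer values of size $O(m^2)$, it is PSPACE-hard to approximate the first mover's utility in any SPE within a factor $m^{1-\varepsilon}$.*

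This factor is essentially optimal, since the value of the first mover's favourite item is a factor-$m$ approximation.

### The idea behind Theorem 1

Player $A$ wants two gems and needs two turns to take them. Player $B$ will steal one unless giving up a turn to his rival $C$ costs him more than the gem is worth. That cost is an alternating sum of the remaining values, and it falls every round. Player $A$ can raise it by taking items she dislikes.

In each round she has three useful picks. One is an *exit*, which buys enough time to collect both gems. Each of the other two buys one round and records a bit in the alternating sum. Later exits are cheaper, so she postpones the exit whenever she safely can.

Her removals also hurt $B$. He tolerates one more, but if he foresees two he steals at once. Hence **a position is safe for $A$ exactly when none of its successors is safe**. This is the recursion of a two-person win/lose game. Most of the proof shows that no other move, in any equilibrium, interferes with it.

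## 2. Preliminaries

Each player receives a fixed number of items, so adding a constant to all of a player's values does not change the equilibria. We may therefore use negative values.

A *position* is a history of picks. "The play" from a position means the play of an arbitrary SPE. In a *deviation*, one player changes strategy while the others follow that SPE. Up to additive constants, a subgame depends only on the remaining items. A conclusion about every SPE of one subgame therefore transfers to any subgame with the same remaining items.

**Alternating shares.** Suppose two players alternately take one item or pass, from a list with common values $y_1\ge y_2\ge\dots\ge0$, padded with zeros. By always taking the best remaining item, the first player guarantees $y_1+y_3+\cdots$ and the second guarantees $y_2+y_4+\cdots$. We call these their *shares*. If the first player takes $y_r$ instead, and both then receive their shares of the rest, he loses

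$$\sum_{i<r,\ i\text{ odd}}(y_i-y_{i+1}).\tag{1}$$

A pass counts as taking one of the padding zeros.

**The source problem.** We reduce from the standard PSPACE-complete problem of deciding

$$\exists\xi_1\,\forall\xi_2\cdots\exists\xi_q\in\{0,1\}:\qquad\sum_i d_i\xi_i=\tau.\tag{2}$$

Here $q$ is odd, the quantifiers alternate, and $\tau$ and the $d_i\ge0$ are even integers.

To obtain this form, start from a quantified 3-CNF formula. A clause holds exactly when its number of true literals, plus two new innermost existential bits, can equal 3. Multiply the equation for clause $j$ by $10^j$ and add the equations; there are no carries. Then complement the variables with negative coefficients, insert variables with coefficient zero to make the quantifiers alternate, and double the equation.

## 3. The round-robin construction

The players pick in the order $A,B,C$.

### Parameters

Put $h=q+2$, $n=h+1$ and $d_{q+1}=d_{q+2}=0$. Let $M$ be the least odd integer exceeding $1+|\tau|+\sum d_i$. Define

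$$F_t=10^{h+4-t}M\quad(0\le t\le h+3),\qquad a_0=0,\quad a_t=F_2+\dots+F_{t+1}.$$

Set $\rho_q=\tau+1$, $\rho_{q+1}=\tau-1$, and $\rho_t=M$ for all other $t$. Define

$$\theta_t=a_t+F_{t+1}+F_{t+2}+\rho_t\quad(1\le t\le n),\qquad K_t=\theta_t-\theta_{t+1}\quad(1\le t\le h).$$

Every $\theta_t$ is odd. Since $K_t=0.89F_{t+1}+\rho_t-\rho_{t+1}$ and $F_{t+1}\ge1000M$, we have

$$0.8F_{t+1}<K_t<0.9F_{t+1}\qquad(1\le t\le h).\tag{3}$$

### Items

The *ranked items* are a ladder and $n$ pairs. Players $B$ and $C$ give them a common value $u$.

The **ladder** has a top item of value $F_0$, then $h$ triples, then a bottom item of value $F_{h+1}$. Triple $t$ consists of $e_t,x_t^1,x_t^0$, with

$$u(e_t)=F_t+F_{t+1}+d_t,\qquad u(x_t^1)=F_t+d_t,\qquad u(x_t^0)=F_t.$$

This lists the ladder in nonincreasing order of value.

There are also two **gems**. The gems and ranked items form the *core*, which has $c=2n+3h+4$ items. Put

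$$\omega=1+u(\text{ladder})+\sum_{t\le h}K_t,\qquad K_n=H=2c\omega,\qquad D=10H,\qquad v=H+F_0-\theta_n.$$

Note that $0<\theta_n<F_0<H$, so $H<v<2H$.

The **pairs** are $P_i=\{p_i^+,p_i^-\}$ for $1\le i\le n$, with

$$u(p_i^-)=3^{n-i}D,\qquad u(p_i^+)=3^{n-i}D+K_i.$$

In decreasing order of value, the ranked items are $p_1^+,p_1^-,\dots,p_n^+,p_n^-$, followed by the ladder.

Finally there are three padding sets $Q,W,J$. The full valuations are as follows, where $\gamma=2h+1$.

| Item | $A$ | $B$ | $C$ |
|---|---|---|---|
| gem | $\gamma$ | $v$ | $0$ |
| $e_t$ | $-2(n-t)$ | $u$ | $u$ |
| $x_t^0,x_t^1$ with $t<h$ | $-1$ | $u$ | $u$ |
| any other ranked item | $-3\gamma$ | $u$ | $u$ |
| $Q$ ($22c$ items) | $\Omega'$ | $-\Omega'$ | $-\Omega'$ |
| $W$ ($16c$ items) | $0$ | $-\Omega$ | $\omega$ |
| $J$ ($36c$ items) | $-3\gamma$ | $0$ | $0$ |

Here $\Omega$ is one more than $B$'s value for the whole core. The number $\Omega'$ is one more than the sum of the absolute values of all items outside $Q$, over all three players.

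There are $75c$ items, so each player has $25c$ turns. All numbers have polynomially many bits.

### Arithmetic of the ladder

A *hole* is an item $e_t$, or an item $x_t^b$ with $t<h$, taken by $A$. For a set $S$ of holes, list the ladder items outside $S$ in nonincreasing order, and define:

- $N(S)$, the sum of the values in odd positions;
- $G(S)$, the alternating sum of the values after the top item, starting with a plus sign.

The values in even positions sum to $N(S)-F_0+G(S)$. The number $G(S)$ is even and nonnegative. Adding holes never increases $N(S)$.

For a bit string $\xi$ of length $t\le h-1$, put

$$S_\xi=\{x_1^{\xi_1},\dots,x_t^{\xi_t}\},\qquad s(\xi)=\sum_{i\le t}d_i\xi_i.$$

We write $S+y$ for $S\cup\{y\}$.

**Lemma 3.** *Let $\xi$ have length $t$, where $0\le t\le h-1$.*

(a) *If $t\ge1$, then $\delta_\xi:=\theta_t-G(S_\xi)$ equals $F_{t+2}+\rho_t-s(\xi)$, and*
$$K_{t+1}<\delta_\xi<F_{t+2}+F_{t+3}<K_t.$$

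(b) *$G(S_\xi+e_{t+1})<\theta_{t+2}$.*

(c) *If $S'=S_\xi$, or $S'=S_\xi+y$ for a hole $y$ outside triple $t+1$, then $G(S')>\theta_{t+1}$.*

(d) *Adding $e_{t+1}$ to $S_\xi$ lowers $N$ by exactly $F_{t+2}+d_{t+1}$. Adding $x_{t+1}^b$ lowers it by at least $F_{t+2}$.*

*Proof.* An intact triple $i$ has alternating sum $F_i+F_{i+1}$. So the intact ladder from triple $i$ downward has alternating sum $F_i$. Removing $x_i^b$ leaves two items differing by $F_{i+1}+bd_i$, and removing $e_i$ leaves two differing by $d_i$. Therefore

$$G(S_\xi)=a_t+s(\xi)+F_{t+1},\qquad G(S_\xi+e_{t+1})=a_{t+1}+s(\xi)+d_{t+1}.$$

Parts (a) and (b) follow from these identities, (3), and $F_{t+3}\ge100M$.

For (c), let $i$ be the first triple with an odd number of remaining items, so $i\le t+1$. The earlier triples contribute at least $a_{i-1}$, and triple $i$ contributes at least $F_i$. The rest of the ladder subtracts at most its largest value, which is less than $2F_{i+1}$. Thus

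$$G(S')\ge a_{i-1}+8F_{i+1}>\theta_i\ge\theta_{t+1}.$$

For (d), note that triple $t+1$ starts at an even position. Before the removal it contributes its middle item to $N$. Afterwards it contributes its lower remaining item. All later items change parity, which lowers $N$ by a further $F_{t+2}$. ∎

## 4. Controlling the equilibria

### 4.1 The padding

A pick is *wrong* if $A$ takes an item she values at $-3\gamma$, if $B$ takes an item of $Q\cup W$, or if $C$ takes an item of $Q$. A position or play is *proper* if it contains no wrong pick.

**Lemma 4.** *Consider a proper position after at most $6c$ picks.*

(a) *The play from it is proper.*

(b) *Suppose $A$ is to move. If a gem remains, she gets at least one more gem. If she gets at most one more gem, she makes no more holes.*

*Proof.* Write $r_A,r_B,r_C$ for the numbers of remaining turns. In this proof, $|Q|,|W|,|J|$ count remaining items.

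*Step 1: at any position with $|Q|\le r_A$, player $A$ gets all of $Q$.*

Use backward induction. Player $A$ can preserve the inequality by taking an item of $Q$, if there is one, and then she gets them all. Players $B$ and $C$ can each take an item outside $Q$, and then get none of $Q$. By the size of $\Omega'$, each mover strictly prefers this outcome to the contrary one.

*Step 2: if the core is exhausted, $|Q|\le r_A$ and $|J|\ge r_B$, then $B$ takes only items of $J$.*

Again use backward induction. Equilibrium picks preserve the first inequality by Step 1. If $B$ is to move, taking from $J$ secures a bundle inside $J$, and every other bundle is worse.

Suppose $A$ or $C$ is to move. The only case to check is $|J|=r_B$. Then $|Q|+|W|=r_A+r_C$, so the mover can preserve both inequalities: $A$ takes from $Q$ if possible, and otherwise the mover takes from $W$. By induction this gives the mover a best possible bundle, and every bundle meeting $J$ is worse. So the mover does not take from $J$.

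*Step 3: the given position.*

Here $|Q|\le r_A$, so $B$ and $C$ avoid $Q$. Player $B$ can deviate by taking core items until none remain. By then at most $9c$ picks have been made, so $|J|\ge27c\ge r_B$ and Step 2 applies. Thus $B$ can avoid $W$, and by the size of $\Omega$ he does.

At $A$'s current or next turn we have $c\le r_A-|Q|\le3c$ and $|W|\ge10c$. She can take a gem if one remains, then take from $W$ until $r_A=|Q|$, and then take $Q$. Apart from $Q$, this earns $\gamma$ if a gem remains and $0$ otherwise.

A wrong pick would leave her at most $2\gamma-3\gamma<0$, which proves (a). The same guarantee proves (b), since holes have negative value to her. ∎

Suppose that in a complete proper play $A$ gets $g$ gems and the hole set $S$. She then gets $3c-g-|S|$ items of $W$, and $C$ gets the rest of $W$. Dropping constants, the utilities are

$$\begin{aligned}
U_A&=\gamma g-\operatorname{cost}(S),\\
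U_B&=u(B\text{'s ranked items})+v\cdot(\text{number of }B\text{'s gems}),\\
U_C&=u(C\text{'s ranked items})+\omega(g+|S|).
\end{aligned}\tag{4}$$

Here $e_t$ costs $2(n-t)$ and every other hole costs 1.

A *theft* occurs if $A$ does not finish with both gems. The play from a position is *quiet* if $A$ gets all the remaining gems and makes no more holes. Quiet plays are exactly those attaining her upper bound in (4). So if some pick of hers leads to a quiet play, the equilibrium play is quiet.

Call a position *early* if it is proper and lies in the first $c$ rounds. In a *greedy deviation*, $B$ or $C$ takes a most valuable ranked item at each turn until none remains, and then returns to equilibrium play. If it starts at an early position, or one pick later, it ends before pick $6c$. Lemma 4 therefore applies throughout it, and (4) describes its outcome.

### 4.2 The pairs

Give both items of $P_i$ the *weight* $3^{n-i}$, and give all other items weight zero. Each of $U_B$ and $U_C$ equals $D$ times that player's total weight, plus a remainder in $[0,D)$.

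A pair is *open* if exactly one of its items remains. A pick by $B$ or $C$ is *sound* if it is not wrong and its loss (1), computed for weights, is zero. By (1):

- If no pair is open, every pick that is not wrong is sound.
- If $P_i$ is the first open pair, the sound picks are exactly the remaining items of $P_1,\dots,P_i$.

**Lemma 5.** *From an early position, $B$ and $C$ receive their shares of the remaining weight. If one of them is to move, his pick is sound. If all their previous picks were sound, each finishes with exactly one item from every pair.*

*Proof.* Player $A$ takes no pair item. Each of $B$ and $C$ can guarantee his share by a greedy deviation, and weight dominates his utility. So each receives exactly his share. The same argument applies one pick later, which proves soundness.

If all previous picks were sound, each finishes with weight $\sum_i3^{n-i}$. The last claim follows from uniqueness of ternary expansions. ∎

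**Lemma 6.** *Consider an early position.*

(a) *Suppose no gem remains, or one remains and $B$ is not to move. Then the play is quiet, and $B$ and $C$ receive exactly their shares of the remaining ranked value.*

(b) *If $A$ is to move and some pair is open, the play is quiet.*

*Proof.* (a) By Lemma 4(b), the play from a turn of $A$ with at most one gem left is quiet. So $A$ makes no holes, either in equilibrium or during a greedy deviation. Each of $B$ and $C$ can therefore guarantee his share.

Under $C$'s greedy deviation, $A$ also gets any remaining gem. Indeed, $C$ does not take it, and each pick of $B$ belongs to the quiet play from the preceding turn of $A$. (If no ranked item is left at the outset, let $C$ take from $J$.)

Suppose $C$ is to move and takes the last gem. By $B$'s guarantee, $C$ gets at most his share of the ranked value, and he loses $\omega$ in (4). So he does not take it, and the play is quiet. The two guarantees now force both shares to be attained exactly.

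(b) By (a) we may assume that both gems remain. If $A$ takes one, $B$ must take a pair item by Lemma 5, and then (a) applies. ∎

Call a proper position *orderly* if every pick so far by $B$ and $C$ was a sound pick of a pair item. Such a position lies in the first $n+1$ rounds, so it is early. If $C$ is to move at an orderly position, some pair is open, by parity.

**Lemma 7.** *Suppose $B$ is to move at an orderly position with no open pair.*

(a) *If $P_n$ is gone and a gem remains, $B$ gets a gem.*

(b) *If $P_n$ remains, $B$'s next pick is a gem or a pair item.*

*Proof.* (a) Taking a gem is sound and earns $v$. Apart from weight and gems, everything left is worth less than $\omega<v$ to him.

(b) Suppose he takes something else. Let $C$ deviate by taking the better item of the first remaining pair at each turn, until he has taken $p_n^+$. After each such pick, Lemma 5 forces $B$ to take its partner. After $C$ takes $p_n^+$, the play is quiet by Lemma 6(b). So $C$ can obtain his share of the weight, the item $p_n^+$, and an outcome without theft.

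In equilibrium $C$ has the same weight. Since $H>(c+1)\omega$, he must also get $p_n^+$. If there were a theft, $A$ would make no more holes, by Lemma 4(b). The last term of $U_C$ in (4) would then be at least $\omega$ lower than under the deviation, and the ladder and $K_1,\dots,K_h$ cannot compensate for this. So there is no theft.

Thus $B$ gets neither $p_n^+$ nor a gem. A greedy deviation would have given him the same weight and $p_n^+$. This is strictly better because $H>\omega$, a contradiction. ∎

Define $B$'s *score* to be $U_B-\sum_{i=1}^n u(p_i^+)$.

**Lemma 8.** *Suppose the play from an orderly position with hole set $S$ has no theft. Then $B$'s score is at most*

$$N(S)-\sum_{i:\ C\text{ already holds }p_i^+}K_i.$$

*Proof.* By Lemmas 5 and 7, the play stays orderly as long as a gem remains. It therefore reaches an orderly position with no gems and some hole set $S'\supseteq S$.

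By Lemma 6(a), $B$'s utility from there is what he would get if he and $C$ both picked greedily. Greedy picks are sound, so this gives him one item from each pair. There are $2n$ pair items, so he then picks first from the ladder and gets $N(S')\le N(S)$. ∎

### 4.3 The decision to steal

For a set $I$ of pair indices containing $n$, put

$$\theta(I)=\theta_n+\sum_{i\in I\setminus\{n\}}K_i.$$

In particular, $\theta(\{t,\dots,n\})=\theta_t$.

**Lemma 9.** *Consider an orderly position with hole set $S$, no open pair, and remaining pairs indexed by $I\ni n$. Let*

$$\beta=(B\text{'s utility so far})+\sum_{i\in I}u(p_i^+)+N(S).$$

(a) *If $B$ is to move, taking a gem gives him utility $\beta+G(S)-\theta(I)$. If at most one gem remains, taking the best ranked item gives him $\beta$.*

(b) *If $A$ is to move and $G(S)<\theta(I)$, the play is quiet.*

*Proof.* Lemma 6(a) applies after either pick in (a). After taking a gem, $B$ is the second mover on the ranked items. His utility is then

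$$\beta+v-\sum_{i\in I}K_i-F_0+G(S)=\beta+G(S)-\theta(I).$$

After taking the best ranked item, he gets the first mover's share, for a total of $\beta$.

For (b), by Lemma 6(a) we may assume that both gems remain. Let $A$ take one. By (a), $B$ does not take the other with his next pick, and Lemma 6(a) then applies. ∎

A *standard position in round $t$* is an orderly position, with $A$ or $B$ to move, at which $B$ holds exactly $p_1^+,\dots,p_{t-1}^+$ and $C$ holds exactly their partners. If $t\le n$ and $B$ takes a gem at such a position, Lemma 9 shows that his score is

$$N(S)+G(S)-\theta_t.\tag{5}$$

**Lemma 10.** *Suppose $B$ is to move at a standard position in round $t\le n$, with hole set $S$ and both gems present. Suppose he takes an item of $P_j$ other than $p_t^+$.*

(a) *If the ensuing play is quiet, his score is at most $N(S)-K_t$.*

(b) *If $j>t$, and either $j=n$ or $G(S)<\theta_t-K_j$, the ensuing play is quiet.*

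*Proof.* If $j=t$, then $C$ must take $p_t^+$, and (a) follows from Lemma 8.

Now let $j>t$. Player $C$ has the sound reply $p_t^+$, which leaves an open pair. By Lemmas 6(b) and 8, this reply leads to a quiet play in which $B$'s score is at most $N(S)-K_t$. By (4), the sum $U_B+U_C$ is the same in all quiet plays. Since $C$ does at least as well in equilibrium as with this reply, (a) follows.

For (b), player $C$ must take a pair item. If he leaves a pair open, Lemma 6(b) applies. Otherwise he takes the other item of $P_j$. If $j<n$, Lemma 9(b) then applies, with $\theta(I)=\theta_t-K_j$.

It remains to exclude this last reply when $j=n$. It would lead to a theft by Lemma 7(a), and to no more holes by Lemma 4(b). The reply $p_t^+$ gives $C$ the same weight and, by Lemma 5, the same item of $P_n$. It also gains at least $\omega$ in the last term of $U_C$, so it is strictly better. ∎

**Lemma 11.** *If the play from a standard position with hole set $S$ is quiet, $B$'s score is exactly $N(S)$.*

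*Proof.* Lemma 8 gives the upper bound. For the lower bound, use downward induction on the round $t\le n+1$. In a quiet play, a pick by $A$ leads to a standard position with the same holes, so we may assume that $B$ is to move.

If no gem remains, use Lemma 6(a). Otherwise $t\le n$, by Lemma 7(a). If one gem remains, use Lemma 9(a).

Suppose both remain. If $B$ takes $p_t^+$, then $C$ takes $p_t^-$ and induction applies. If he does not, Lemmas 7(b) and 10(a) bound his score by $N(S)-K_t$. But he can do strictly better in every case:

- If $t=n$, then (5) exceeds $N(S)-K_n$, because $\theta_n<H$.
- If $t<n$ and $G(S)>\theta_{t+1}$, then (5) exceeds $N(S)-K_t$.
- If $t<n$ and $G(S)<\theta_{t+1}$, taking $p_t^+$ leads to a quiet play by Lemma 9(b). Its score is $N(S)$ by induction.

These cases are exhaustive, because $G(S)$ is even and $\theta_{t+1}$ is odd. ∎

## 5. Proof of Theorem 1

Consider the binary tree of bit strings of length at most $h-1=q+1$. Working up from the leaves, call a string $\xi$ of length $t\ge1$ **safe** if

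$$s(\xi)+d_{t+1}<\rho_t\quad\text{and no child of }\xi\text{ is safe}.\tag{6}$$

A string of length $q+1$ is safe exactly when $s(\xi)<\tau$. Since $d_{q+1}=0$, a string of length $q$ is then safe exactly when $s(\xi)=\tau$. For shorter strings the inequality in (6) always holds.

By backward induction, a string of length $t\le q$ is safe exactly when the player who chose its last bit wins the quantifier game (2) from there. In particular, **(2) is true if and only if some string of length one is safe.**

**Proposition 12.** *Let $\xi$ have length $t\le h-1$. Consider standard positions with both gems present and hole set $S_\xi$.*

$(\mathrm A_\xi)$ *Suppose $A$ is to move in round $t+1$. Then there is no theft, and $B$'s score is $N(S^*)$, where $S^*$ is the final hole set. If $\xi$ has no safe child, $A$ takes $e_{t+1}$ now and makes no later hole. Otherwise she takes $x_{t+1}^b$ now, for some safe child $\xi b$, and her only later hole is $e_{t+2}$.*

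$(\mathrm B_\xi)$ *Suppose $t\ge1$ and $B$ is to move in round $t$. If $\xi$ is safe, $B$ takes $p_t^+$ and $C$ takes $p_t^-$. Otherwise $B$ takes a gem.*

*Proof.* Use downward induction on $t$.

**Proof of $(\mathrm A_\xi)$.** Player $A$ makes no wrong pick. Her other picks are of three kinds.

*1. A gem, an item of $Q\cup W$, or a hole outside triple $t+1$.* By Lemma 3(c), the resulting hole set $S'$ satisfies $G(S')>\theta_{t+1}$. A gem remains, and by (5) taking it gives $B$ a score above $N(S')$. By Lemma 8 there is a theft. Hence $U_A\le\gamma-\operatorname{cost}(S_\xi)$.

*2. The exit $e_{t+1}$.* Put $S'=S_\xi+e_{t+1}$. By Lemma 3(b),

$$G(S')<\theta_{t+2}=\theta_{t+1}-K_{t+1}.$$

If $B$ takes an item of $P_{t+1}$, then $C$ takes its partner and the play is quiet by Lemma 9(b). If he takes an item of a later pair, the play is quiet by Lemma 10(b), since $K_1>\dots>K_h$.

Taking $p_{t+1}^+$ gives him score $N(S')$ by Lemma 11, and by (5) this is more than a gem gives. Lemma 7(b) excludes all other picks. So the play is quiet, $B$'s score is $N(S')$, and

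$$U_A=2\gamma-\operatorname{cost}(S_\xi)-2(n-t-1).$$

Since $\gamma>2h$, this is strictly better for $A$ than any theft.

*3. An item $x_{t+1}^b$, where $t+1<h$.* If $\xi b$ is not safe, there is a theft by $(\mathrm B_{\xi b})$.

If $\xi b$ is safe, it has no safe child. By $(\mathrm B_{\xi b})$ and $(\mathrm A_{\xi b})$, there is no theft, the only later hole is $e_{t+2}$, and $B$'s score is $N(S^*)$. The two new holes cost $A$ a total of $1+2(n-t-2)$, which is one less than the cost of $e_{t+1}$.

Comparing the three kinds proves $(\mathrm A_\xi)$.

**Proof of $(\mathrm B_\xi)$.** By Lemma 7(b), $B$ takes a gem or a pair item. His scores are as follows.

- A gem gives $N(S_\xi)-\delta_\xi$, by (5).
- The item $p_t^+$ forces the reply $p_t^-$ and gives $N(S^*)$, with $S^*$ as in $(\mathrm A_\xi)$.
- The item $p_t^-$ forces the reply $p_t^+$ and leaves the same items as the previous option. By $(\mathrm A_\xi)$ there is no theft, so by Lemma 8 it gives at most $N(S_\xi)-K_t$.
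- An item of a later pair leads to a quiet play by Lemma 10(b), because $\delta_\xi>K_{t+1}$. By Lemma 10(a) it also gives at most $N(S_\xi)-K_t$.

Since $\delta_\xi<K_t$, the last two options are worse than the gem. So $B$'s choice is decided by comparing $N(S_\xi)-N(S^*)$ with $\delta_\xi$.

If $\xi$ has a safe child, Lemma 3(a) and (d) give

$$N(S_\xi)-N(S^*)\ge F_{t+2}+F_{t+3}>\delta_\xi,$$

and he takes a gem. Otherwise $N(S_\xi)-N(S^*)=F_{t+2}+d_{t+1}$. This is less than $\delta_\xi$ exactly when $s(\xi)+d_{t+1}<\rho_t$, and parity excludes equality. So he takes $p_t^+$ exactly when $\xi$ is safe. ∎

Apply $(\mathrm A_\xi)$ to the empty string. If (2) is false, $A$ opens with $e_1$ in every SPE. If (2) is true, she receives $e_1$ in no SPE. This proves hardness for three players. Her utility in (4) is $2\gamma-2h$ in the first case and $2\gamma-2h+1$ in the second, so computing her equilibrium utility is also PSPACE-hard.

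**More players.** Give each additional player $25c$ private items. He values these at 1 and everything else at 0. The original players give each new item a negative value whose magnitude exceeds the sum of all the old absolute values.

Consider positions at which each new player has taken only his private items and the original players have taken only old items. By backward induction, the mover can keep to this pattern until the end, and strictly prefers to. Every SPE therefore induces an SPE of the three-player draft with the same allocation of the old items.

**Positive values and no ties.** Shift all values to be nonnegative, multiply them by $2^{m+1}$, and add $2^i$ to every player's value for the $i$th item. Distinct bundles now have distinct values. Every strict preference between outcomes is preserved, so every SPE of the new draft is an SPE of the old one.

**Membership in PSPACE.** A complete play arises from an SPE exactly when the following holds at each of its positions: for every alternative pick, some SPE play of the resulting subgame gives the mover no more. This can be tested recursively by enumerating plays. The recursion has depth at most $m$ and uses polynomial space per level. One more enumeration decides whether some, or every, SPE gives $e$ to player 1. ∎

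## 6. Proof of Theorem 2

The notation in this section is independent of Sections 3–5.

We reduce from the following game on a CNF formula. Satisfier and Falsifier each own $s\ge1$ of its $2s$ variables. Starting with Satisfier, they alternately choose one of their own unassigned variables and give it a truth value. Satisfier wins if the formula ends up true. Deciding the winner is PSPACE-complete (Schaefer [S]; see also [RW]).

Player $A$ will act as Satisfier and $B$ as Falsifier. Player $C$ will referee their game out of self-interest.

### Tests

A *test* $r$ has a set of literals, a priority $\pi_r$ and a beneficiary.

| Test | Literals | Priority | Beneficiary |
|---|---|---|---|
| each Falsifier variable $y$ | $y,\neg y$ | 3 | $A$ |
| each Satisfier variable $x$ | $x,\neg x$ | 3 | $B$ |
| each clause | its literals | 2 | $B$ |
| one default test | none | 1 | $A$ |

Let $E$ be $12s$ times the number of tests. Put $L=E^\kappa$, for an integer constant $\kappa\ge3$, and $N=L+2s$.

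Give the tests disjoint integer *windows* $[a_r,a_r+12s)$. Place the windows of $A$'s tests inside $[0,E)$ and those of $B$'s tests inside $[L-E,L)$.

Number the literals $1,\dots,4s$, and define two counting functions:

- $\varphi_i(b)$ is the number of integers below $b$ lying in windows of tests that contain literal $i$.
- $\alpha(b)$ is the number of integers below $b$ lying in $\bigcup_r[a_r+2s,\ a_r+2s+\pi_r)$.

### The draft

Put $g=8s+2$ and $\mu=16s+1$. There are sets $X_0,\dots,X_g,Z$ of $N$ items each, and a set $Y$ of $N+2s$ items.

Let $\lambda_i=4$ for $1\le i\le8s$, and $\lambda_{g-1}=\lambda_g=1$. For $i\ge1$, players $A$ and $C$ value each item of $X_i$ at $\lambda_i+\dots+\lambda_g$. Let $V$ be the total value of $X_1\cup\dots\cup X_g$, and put $\Lambda=1+L\mu+V$. The other nonzero values are:

- $A$ and $C$ value each item of $X_0$ at $\Lambda+\mu$.
- $B$ and $C$ value each item of $Z$ at $\Lambda$.
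- $B$ values each item of $Y$ at 1.

All values are $O(m^2)$. The picking sequence has four stages:

1. The *opening* $(AB)^s$.
2. $L$ turns of $C$.
3. $N$ turns of $B$.
4. Blocks $0,\dots,g$ of $N$ turns each, shared by $A$ and $C$, followed by $2s$ turns of $A$.

Block 0 belongs entirely to $A$. Block $i\ge1$ is specified by the number $f_i(b)$ of $C$'s turns among its last $b$ turns, for $0\le b\le N$:

$$f_{2i-1}(b)=b-\varphi_i(b),\qquad f_{2i}(b)=\varphi_i(b)\qquad(1\le i\le4s),$$

$$f_{g-1}(b)=b-\alpha(b),\qquad f_g(b)=\alpha(b-5s).$$

Each function starts at zero and has increments in $\{0,1\}$, so it does define a block.

Literal $i$ is *marked* if an item of $X_{2i}$ is taken in the opening. A test is *live* if none of its literals is marked.

**Lemma 13.** *After any opening, in every SPE, $C$ uses stage 2 to take $j$ items of $X_0$ and $L-j$ items of $Z$, where $j$ lies in the window of a live test of maximum priority.*

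*Proof.* Stage 3 contains $B$'s last turns, so he takes all that remains of $Z$. In stage 4, $A$ and $C$ then have identical values for the remaining items. By picking greedily, each can guarantee the values whose ranks match that player's turn numbers. The stage is constant-sum, so these are their equilibrium payoffs. In particular, $C$ gets no value from $X_0\cup Z$ after stage 2.

At least $L$ items of each of $X_0$ and $Z$ survive the opening. Since $(L-1)(\Lambda+\mu)+V<L\Lambda$, player $C$ takes only such items in stage 2, and every $j\in[0,L]$ is feasible. Player $B$ then fills his spare turns from $Y$.

Let $b_i$ be $j$ plus the number of opening picks from $X_0\cup\dots\cup X_i$. Then

$$j\le b_1\le\dots\le b_g\le j+2s\le N.$$

In stage 4, the remaining items of $X_0\cup\dots\cup X_i$ correspond to the first $(i+1)N-b_i$ turns. The number of these turns belonging to $C$ is a constant minus $f_i(b_i)$. Up to terms independent of $j$, his utility is therefore $\mu j-\sum_i\lambda_if_i(b_i)$. The linear terms in $j$ cancel, so he maximizes

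$$\Phi(j)=\alpha(b_{g-1})-\alpha(b_g-5s)-4\sum_{i=1}^{4s}\bigl(\varphi_i(b_{2i})-\varphi_i(b_{2i-1})\bigr).$$

Suppose $\Phi(j)>0$. Then $[b_{g-1}-5s,\ b_{g-1})$ meets $[a_r+2s,\ a_r+2s+\pi_r)$ for exactly one test $r$. Thus $a_r+2s<b_{g-1}\le a_r+9s$, so $j$ and all the $b_i$ lie in the window of $r$. The sum in $\Phi$ then counts the opening picks that mark literals of $r$. Since $\pi_r<4$, the test $r$ is live, and $\Phi(j)\le\pi_r$.

Conversely, if $r$ is live, choosing $j$ so that $b_{g-1}=a_r+5s$ gives $\Phi(j)=\pi_r$. The default test is always live, and the lemma follows. ∎

### The gap

The winner of the formula game can ensure that every live test of maximum priority benefits that winner. To do so, the winner follows a winning strategy, setting a literal true by marking it. There are two cases.

- The opponent always marks a literal of one of the opponent's own unassigned variables. Then no priority-3 test is live, and a clause test is live exactly when that clause is false. The claim follows because the strategy wins.
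- The opponent at some point does anything else. The winner continues by marking one literal of each of the winner's remaining variables. Some variable of the opponent stays unmarked, so a priority-3 test is live, and all such tests benefit the winner.

If Satisfier wins, $A$ can thus force $j<E$. Player $B$ takes at most $s$ items of $X_0$, so in every SPE

$$U_A\ge(L-E)(\Lambda+\mu).$$

If Falsifier wins, $B$ can force $j\ge L-E$ and obtain at least $(L-E)\Lambda$. An outcome with $j<E$ gives him at most $(2s+E)\Lambda+N\le2E\Lambda$, which is less. So every SPE has $j\ge L-E$, and

$$U_A\le(2s+E)(\Lambda+\mu)+V\le2E(\Lambda+\mu).$$

The ratio of the two bounds is at least $E^{\kappa-2}$, while $m\le EL=E^{\kappa+1}$. For a large enough constant $\kappa$, the ratio exceeds $m^{1-\varepsilon}$. ∎

## 7. What remains open

Theorem 1 uses values with polynomially many bits, and Theorem 2 uses a picking sequence that depends on the instance. We do not know whether three-player round-robin drafts remain hard when the values are polynomially bounded.
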